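# Sharp strong rates for scalar SDEs with Borel superlinear drift and Hölder diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Ngo and Pho proved the $L^1$-rate $h^\alpha$ ($1/\log(1/h)$ if $\alpha=0$) for a tamed-adaptive Euler scheme when the drift is piecewise locally Lipschitz and the diffusion coefficient is locally $(\frac12+\alpha)$-Hölder. For nondegenerate noise we prove this rate with a drift that is merely Borel. The bound is uniform in time under a Lyapunov condition, without monotonicity of the drift. Our scheme uses a fixed grid and also covers every equation in their convergence theorems. A weaker regularity condition on the diffusion raises the order for all four of their examples from $1/6$ to $1/2$. Finally, for $0\le\alpha<1/2$, we prove that no method with deterministic or forward-adaptive time steps has a better rate on the Hölder class.

## 1. Known results

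Consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R. \tag{1}$$
Put $\rho_\alpha(h)=h^\alpha$ for $0<\alpha\le\frac12$, and $\rho_0(h)=1/\log(1/h)$. Gyöngy and Rásonyi [2] proved the $L^1$-rate $\rho_\alpha(h)$ for the Euler scheme with $(\frac12+\alpha)$-Hölder $\sigma$. Ngo and Taguchi [3] extended this to certain bounded discontinuous drifts.

Do, Ngo and Pho [1, Theorems 2.4–2.6] allow superlinear growth. They assume the following.

- $xb(x)+\frac{p-1}2\sigma(x)^2\le\gamma x^2+K$.
- Between finitely many points, at which $\sigma>0$, the drift is Lipschitz with constant $C(1+|x|^l+|y|^l)$.
- $\sigma$ is $(\frac12+\alpha)$-Hölder with constant $C(1+|x|^m+|y|^m)$.
- $\lfloor p/2\rfloor\ge r_0:=\max(l+1,\,1+2\alpha+2m)$.
- $b$ is one-sided Lipschitz, either globally or, under further nondegeneracy assumptions, on the two unbounded pieces.

Their scheme has error $O(\rho_\alpha(h))$. The bound is uniform in time if both $\gamma$ and the one-sided Lipschitz constant are negative. Their cost bound is $O(Th^{-1})$ if $\lfloor p/2\rfloor>3(1+2\alpha+2m)/(1+2\alpha)$, and $O(Th^{\alpha/2-7/4})$ otherwise.

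The closest other results I know are these.

- On finite horizons, order $\frac12$ is known for superlinear drifts with finitely many jumps and (locally) Lipschitz $\sigma$ [4, 5].
- For bounded, smooth, elliptic $\sigma$, every order below $\frac12$ is known for bounded Borel drift [6]. Order $\frac12$ is known for sublinear Hölder drift [7]. Integrable drifts with bounded elliptic Sobolev $\sigma$ are treated in [8]. These results are multidimensional and concern finite horizons.
- The uniform-in-time strong bounds of [9, 10] assume contractivity. Under partial dissipativity, [11] compares laws rather than paths.
- Lower bounds are known for the degenerate Cox–Ingersoll–Ross equation [12], and for irregular drift with constant or Lipschitz $\sigma$ [13–15]. I know of none matching $\rho_\alpha$ for Hölder diffusions.

## 2. New results

Write $a=\sigma^2$ and $\langle x\rangle=1+|x|$. Let $[x,y]$ be the closed interval between $x$ and $y$, in either order. Fix $K,r\ge1$, $p\ge2$, $\gamma\in\mathbb R$ and $\alpha\in[0,\frac12]$.

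**(G)** The function $b$ is Borel, $\sigma$ is continuous, and
$$|b(x)|+a(x)\le K\langle x\rangle^r,\qquad xb(x)+\tfrac{p-1}2a(x)\le\gamma x^2+K .$$

**(S)** For all $x\ne y$,
$$|\sigma(x)-\sigma(y)|^2\le|x-y|^{2\alpha}\,\nu([x,y]),\qquad \nu(dz)=K\langle z\rangle^r\,dz+\nu_0(dz).$$
Here $\nu_0$ is a finite measure with compact support in $\{\sigma\ne0\}$, and $\nu_0=0$ if $\alpha=0$.

Condition (S) is a variant of Le Gall's uniqueness condition [16]. The Hölder condition of [1] implies it with $\nu_0=0$ and any $r\ge2m$, because $\int_{[x,y]}\langle z\rangle^rdz\ge c|x-y|\max(\langle x\rangle,\langle y\rangle)^r$. By Cauchy–Schwarz, (S) holds with $\alpha=\frac12$ whenever $\sigma$ is locally absolutely continuous and $\sigma'(z)^2dz\le\nu(dz)$.

We use the projected Euler scheme (cf. [17]). Let $t_k=kh$ and $R=h^{-1/p}$, and let $\Pi$ be the projection onto $[-R,R]$. Set $Y_0=x_0$ and
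$$Y_t=\Pi\big(Y_{t_k}+b(Y_{t_k})(t-t_k)+\sigma(Y_{t_k})(W_t-W_{t_k})\big),\qquad t_k<t\le t_{k+1}.$$
This takes $\lceil T/h\rceil$ steps on $[0,T]$. Under the hypotheses of Theorem A or B, equation (1) has a pathwise unique strong solution. The estimate we prove is
$$\sup_{0\le t\le T}E|X_t-Y_t|\le C\rho_\alpha(h)\qquad(0<h\le h_0). \tag{2}$$
It is *uniform in time* if $C$ and $h_0$ do not depend on $T$.

**Theorem A (Borel drift).** Assume (G), (S) and $\inf|\sigma|>0$.

(a) If $\gamma<0$ and $p\ge10r$, then (2) holds uniformly in time.

(b) If $p\ge26r$, then (2) holds for every finite $T$, whatever the sign of $\gamma$.

**Theorem B (degenerate noise, few moments).** Assume (G), (S) and $p\ge2r$. Let $b=b_0+b_1$, where $b_0$ is locally Lipschitz with $-K\langle x\rangle^r\le b_0'\le K$ a.e., and $b_1$ is bounded, Borel, and zero outside a compact subset of $\{\sigma\ne0\}$. Then (2) holds for every finite $T$. It is uniform in time if $\gamma<0$ and, for some $c>0$, one of the following holds.

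(i) $\sigma$ has no zeros, and $b_0'\le-c$ a.e. outside a compact set.

(ii) $(x-y)(b(x)-b(y))\le-c(x-y)^2$ for all $x,y$, and $b$ is Lipschitz on each bounded interval disjoint from a fixed finite set $\Xi\subset\{\sigma\neq0\}$.

For the lower bound, a *forward method* has a random seed independent of $W$ and observes $W$ at times $0=\tau_0<\tau_1<\dots<\tau_N\le1$. After each observation, the decision to stop and the next time are measurable functions of the seed and the values seen so far. The output $\widehat X$ is any measurable function of the seed, the observed values and $W_1$. This includes all methods on deterministic grids and the adaptive schemes of [1, 9].

**Theorem C (optimality).** Let $0\le\alpha<\frac12$, $\beta=\frac12+\alpha$, $b=0$ and
$$\sigma(x)=1+\sum_{j\ge0}2^{-j\beta}\big(1+\cos(2^jx)\big).$$
There is $c>0$ such that, for every integer $n\ge2$, every forward method with $EN\le n$ satisfies
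$$E|X_1-\widehat X|\ge c\,\rho_\alpha(1/n).$$

This $\sigma$ is bounded, at least $1$, and $\beta$-Hölder. So the rates of [1], [2] and (2) are sharp, including the logarithmic one.

### Comparison with [1]

1. **Drift.** Theorem A needs no continuity or monotonicity of $b$, even for $T=\infty$. For example, take $b(x)=-x^3s(x)$ with any Borel $s:\mathbb R\to[1,2]$, and $\sigma(x)=1+|x|^{2/3}+|x|^{3/2}$. The order is $\frac12$, uniformly in time.

2. **Cost.** Theorem B applies with $r=r_0$ whenever either convergence theorem of [1] does. To obtain $b_0$, interpolate $b$ linearly near its breakpoints. Conditions (i) and (ii) contain both uniform-in-time cases of [1]. In their low-moment range, the proved order in terms of cost rises from $4\alpha/(7-2\alpha)$ to $\alpha$.

3. **Order.** The four examples in [1, §4] have $\sigma(0)=1$ and $\sigma'(x)^2\le C(|x|^{-2/3}+x^2)$. Theorem B applies with $r=4$, $p=8$ and $\alpha=\frac12$, uniformly in time for Examples 1 and 3. The order proved in [1] is $\frac16$.

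The constants $10$ and $26$ are not optimized. Theorem C makes no claim about methods that return adaptively to earlier times.

## 3. A general error bound

Both upper bounds follow from one statement about a change of variable of Zvonkin type [18].

**Proposition 1.** Assume (G) and (S). Let $\varphi\in C^1(\mathbb R)$ have a locally Lipschitz derivative, and let $f$ be a Borel version of $\varphi''$. Suppose that the everywhere defined function $\Psi=b\varphi'+\frac12af$ is locally Lipschitz. Suppose also that, for some $d\ge0$ and $\Lambda\in\mathbb R$,
$$1\le\varphi'\le C\langle x\rangle^d,\qquad |f|\le C\langle x\rangle^d,$$
$$|\Psi'|\le C\langle x\rangle^{r+d},\qquad \Psi'\le\Lambda\varphi'\quad\text{a.e.}$$
If $p\ge2r+4d$, then (1) has a pathwise unique strong solution and (2) holds. It is uniform in time if $\gamma<0$ and $\Lambda<0$.

Put $\varepsilon=\sqrt h$, $\rho=\rho_\alpha(h)$ and $g=\varphi'\sigma$. Write $Y_k$ for $Y_{t_k}$, and $\widehat Y_{k+1}$ for the next value before projection. We take $h$ small, in particular so that $R\ge1\vee|x_0|$.

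Constants $c,C>0$ never depend on $h$. If $\gamma<0$ they do not depend on $T$ either, except in the final summation, which also needs $\Lambda<0$. Itô's formula is valid for functions with locally Lipschitz derivative, by the Itô–Tanaka and occupation formulas.

For $|y|\le R$, let $\eta=hb(y)+\sigma(y)W_h$. We repeatedly use $\langle y+v\rangle\le\langle y\rangle\langle v\rangle$ and
$$\varepsilon\langle y\rangle^{r+2d}\le C,\qquad \|\eta\|_q\le C_q\,\varepsilon\langle y\rangle^{r/2}\quad(1\le q<\infty). \tag{3}$$

### 3.1 Weak existence and moments

Let $V(x)=(1+x^2)^{p/2}$ and $L=b\partial_x+\frac12a\partial_x^2$. By (G),
$$LV\le p\gamma V+C\langle x\rangle^{p-2}.$$
Fix $\gamma'>p\gamma$, with $\gamma'<0$ if $\gamma<0$. Then $LV\le\gamma'V+C$. By localization, no solution of (1) explodes, and
$$EV(X_t)\le Ce^{Ct}V(x_0). \tag{4}$$
If $\gamma<0$, then $\sup_tEV(X_t)<\infty$.

The SDE with continuous coefficients $\Psi\circ\varphi^{-1}$ and $g\circ\varphi^{-1}$ has a weak solution up to explosion. By Itô's formula, its image under $\varphi^{-1}$ solves (1). Thus (1) has a global weak solution. Let $X$ be any solution.

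For $|y|\le R$, each of $h^2b(y)^2$, $|E\eta^3|$ and $E[\eta^4\langle\eta\rangle^p]$ is at most $Ch^2\langle y\rangle^{2r}\le Ch$. Also $|V^{(j)}(x)|\le C\langle x\rangle^{p-2}$ for $j=2,3,4$. Taylor's formula with fourth-order remainder gives
$$EV(y+\eta)\le V(y)+hLV(y)+Ch\langle y\rangle^{p-2}\le(1+\gamma'h)V(y)+Ch.$$
Put $J_k=V(\widehat Y_{k+1})-V(Y_{k+1})\ge0$. It follows that
$$EV(Y_k)\le C,\qquad EJ_k\le EV(Y_k)-EV(Y_{k+1})+Ch. \tag{5}$$
For $|x|\ge R$ we have $\varphi'(x)/|V'(x)|\le CR^{d+1-p}\le C\varepsilon$. Hence
$$|\widehat Y_{k+1}-Y_{k+1}|\le|\varphi(\widehat Y_{k+1})-\varphi(Y_{k+1})|\le C\varepsilon J_k. \tag{6}$$

### 3.2 An occupation estimate

Let $\mathcal U\subset\{\sigma\ne0\}$ be a compact neighbourhood of $\operatorname{supp}\nu_0$. Define
$$\omega(x)=1_{\mathcal U}(x)\int\frac{\nu_0(dz)}{\varepsilon(1+|x-z|/\varepsilon)^3},\qquad w(x)=\langle x\rangle^p+\omega(x),$$
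$$s_k=\int_{t_k}^{t_{k+1}}Ew(X_t)\,dt+hEw(Y_k)+EJ_k.$$

**Lemma 2.** The sum of $s_k$ over at most $2/h$ consecutive indices is at most $C$.

*Proof.* By §3.1, only the terms containing $\omega$ need proof. Fix $z\in\operatorname{supp}\nu_0$ and let $F(x)=\sqrt{(x-z)^2+h}$. Then $|F'|\le1$, and $F''(x)$ is comparable to $\varepsilon^{-1}(1+|x-z|/\varepsilon)^{-3}$.

Itô's formula and the moment bounds give $E\int(aF'')(X_t)\,dt\le C$ over any interval of length at most $2$. Since $a\ge c$ on $\mathcal U$, the same bound holds for $1_{\mathcal U}F''$.

For $y\in\mathcal U$ we have $E[\eta^2;|\eta|\le\varepsilon]\ge ch$. Moreover $F''(y+v)\ge cF''(y)$ when $|v|\le\varepsilon$. Convexity of $F$ and (6) therefore give
$$EF(Y_{k+1})-EF(Y_k)\ge ch\,E(1_{\mathcal U}F'')(Y_k)-hE|b(Y_k)|-CEJ_k.$$
Sum over $k$ and use (5). Finally, integrate both estimates against $\nu_0(dz)$. ∎

For all $y,v$,
$$\nu_0([y,y+v])\le C|v|+\varepsilon(1+|v|/\varepsilon)^3\omega(y).$$
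If $y\in\mathcal U$, the second term suffices by the definition of $\omega$. If $y\notin\mathcal U$, the left side vanishes unless $|v|\ge c$.

Together with (S) and the bounds on $\varphi'$ and $f$, this gives, for both $\psi=\sigma$ and $\psi=g$,
$$|\psi(y+v)-\psi(y)|^2\le C\langle v\rangle^C|v|^{2\alpha}\Big(\langle y\rangle^{r+2d}|v|+\varepsilon(1+|v|/\varepsilon)^3\omega(y)\Big). \tag{7}$$
For $|y|\le R$, call a random variable $\xi$ *close to $y$* if $\|\xi-y\|_q\le C_q\varepsilon\langle y\rangle^{r/2+d}$ for all $q<\infty$. For such $\xi$, (3), (7) and $p\ge2r+4d$ give
$$E|\psi(\xi)-\psi(y)|^2\le C\varepsilon^{1+2\alpha}w(y). \tag{8}$$

### 3.3 A discrete corrector

Since $f$ is only Borel, one Euler step changes the mean of $\varphi$ by $h\Psi+O(h)$, which is not accurate enough. The key step is to repair this by a correction of size $O(h)$.

Let $P_t\psi(x)=E\psi(x+W_t)$. Let $\theta$ be the real even Schwartz function with Fourier transform
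$$\widehat\theta(\zeta)=\frac{d}{d\lambda}\,\frac{\lambda}{e^\lambda-1}\,\Big|_{\lambda=\zeta^2/2}.$$
For $t\ge0$ define
$$A_t(x)=\frac12\int_0^t\Big(f(x)+\int f(x+\sqrt s\,v)\theta(v)\,dv\Big)ds .$$
We claim that, at every point,
$$(P_t-I)(\varphi-A_t)=\tfrac t2f. \tag{9}$$
This is trivial for $t=0$. For $t>0$, put $\lambda=t\zeta^2/2$. The convolution operator $f\mapsto A_t$ has multiplier
$$\frac t2\Big(\frac1{1-e^{-\lambda}}-\frac1\lambda\Big).$$
Multiplying by $e^{-\lambda}-1$ gives the multiplier of $\frac12\int_0^tP_s\,ds-\frac t2I$. This is an identity between finite signed measures with moments of all orders. It therefore applies pointwise to every Borel function of polynomial growth. Since $(P_t-I)\varphi=\frac12\int_0^tP_sf\,ds$, (9) follows.

Directly from the definition,
$$|A_t(x)-A_s(x)|\le C|t-s|\,\langle x\rangle^d(1+t+s)^{d/2}. \tag{10}$$
Put $u(x)=A_{ha(x)}(x)$ and $\varphi_h=\varphi-u$. By (3) and (10),
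$$|u(y+v)|\le Ch\langle y\rangle^{r+d}\langle v\rangle^C\qquad(|y|\le R). \tag{11}$$

**Lemma 3.** For $|y|\le R$,
$$|E\varphi_h(y+\eta)-\varphi_h(y)-h\Psi(y)|\le Ch\rho\,w(y).$$

*Proof.* Let $t=ha(y)$. By the mean value theorem and the bound on $f$,
$$|E\varphi(y+\eta)-P_t\varphi(y)-hb(y)\varphi'(y)|\le Ch\varepsilon\langle y\rangle^{3r/2+d}.$$
Differentiating the Gaussian kernel and using (10) gives $|(P_tA_t)'(x)|\le C\sqrt t\,\langle x\rangle^d$. This also holds for $t=0$, since $A_0=0$. As $EA_t(y+\eta)=P_tA_t(y+hb(y))$, we get
$$|EA_t(y+\eta)-P_tA_t(y)|\le Ch\varepsilon\langle y\rangle^{3r/2+d}.$$
Next, (10), Cauchy–Schwarz and (8) give
$$\begin{aligned}E|u(y+\eta)-A_t(y+\eta)|&\le Ch\langle y\rangle^{r/2+d}\,\|\sigma(y+\eta)-\sigma(y)\|_2\\&\le Ch\varepsilon^{1/2+\alpha}w(y).\end{aligned}$$
We have $\varepsilon\le\varepsilon^{1/2+\alpha}\le C\rho$. So, up to the claimed error, $E\varphi_h(y+\eta)$ equals $P_t(\varphi-A_t)(y)+hb(y)\varphi'(y)$. By (9), this is $\varphi_h(y)+h\Psi(y)$. ∎

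### 3.4 Stability and uniqueness

We use a Yamada–Watanabe function [19]. Let $\Phi$ be even, with $\Phi(0)=\Phi'(0)=0$, and choose:

- if $\alpha>0$: $\ell=\varepsilon$ and $\Phi''(z)=\varepsilon^{-1}1_{\{|z|\le\ell\}}$;
- if $\alpha=0$: $\ell=\sqrt\varepsilon$ and $\Phi''(z)=4\rho|z|^{-1}1_{\{\varepsilon\le|z|\le\ell\}}$.

In both cases $\int_0^\ell\Phi''=1$, $|\Phi'|\le1$ and $\ell\le C\rho$. Also
$$|z|-\ell\le\Phi(z)\le z\Phi'(z)\le|z|,\qquad \Phi''(z)\le\frac{C\rho}{(|z|+\varepsilon)^{1+2\alpha}}. \tag{12}$$
For real $x,\xi$ and $\zeta=\varphi(x)-\varphi(\xi)$, we have
$$\Phi'(\zeta)\big(\Psi(x)-\Psi(\xi)\big)\le\Lambda\zeta\Phi'(\zeta)\le\Lambda\Phi(\zeta)+C\rho, \tag{13}$$
$$\Phi''(\zeta)\,|g(x)-g(\xi)|^2\le C\rho\,w(x). \tag{14}$$
Inequality (13) follows from $\Psi'\le\Lambda\varphi'$ and (12). For (14), apply (7) at $y=x$, noting that $|x-\xi|\le|\zeta|\le\ell$ wherever $\Phi''(\zeta)\ne0$. The term with $\omega$ is present only if $\alpha>0$, and then $\ell=\varepsilon$.

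Let $X,X'$ be two solutions driven by the same $W$. Itô's formula, (13), (14), Lemma 2 and Gronwall's lemma give $E|X_t-X_t'|\le C_t\rho$. Letting $h\to0$ proves pathwise uniqueness. Strong existence follows from the Yamada–Watanabe theorem.

### 3.5 The error recursion

Fix $k$. Condition on the past up to $t_k$, and write $y=Y_k$ and $\eta=\widehat Y_{k+1}-y$. Set
$$\chi=\varphi_h(y+\eta)-\varphi(y)-\varphi'(y)\eta,\qquad \mu=\frac{E\varphi_h(y+\eta)-\varphi_h(y)}h .$$
Taylor's formula and (11) give $\|\chi\|_q\le C_qh\langle y\rangle^{r+d}$. Since $h\mu=E\chi+hb(y)\varphi'(y)+u(y)$, we also have $|\mu|\le C\langle y\rangle^{r+d}$. By martingale representation,
$$\chi-E\chi=\int_{t_k}^{t_{k+1}}H_t\,dW_t,\qquad E\int_{t_k}^{t_{k+1}}H_t^2\,dt\le Ch^2w(y). \tag{15}$$
On $[t_k,t_{k+1}]$ define
$$U_t=\varphi_h(y)+(t-t_k)\mu+\int_{t_k}^t\big(g(y)+H_s\big)\,dW_s,\qquad \xi_t=\varphi^{-1}(U_t).$$
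Then $U_{t_{k+1}}=\varphi_h(\widehat Y_{k+1})$. The bounds on $u$, $\mu$ and $\chi$, together with (3), give
$$\|U_t-\varphi(y)\|_q\le C_q\varepsilon\langle y\rangle^{r/2+d}.$$
As $\varphi'\ge1$, the variable $\xi_t$ is close to $y$. Lemma 3, the bound on $|\Psi'|$ and (8) now give
$$E|\Psi(\xi_t)-\mu|\le C\rho\,w(y),\qquad E|g(\xi_t)-g(y)|^2\le C\varepsilon^{1+2\alpha}w(y). \tag{16}$$

Now remove the conditioning. The process $\zeta_t=\varphi(X_t)-U_t$ satisfies
$$d\zeta_t=(\Psi(X_t)-\mu)\,dt+(g(X_t)-g(Y_k)-H_t)\,dW_t.$$
Its martingale part is square integrable by §3.1 and (15). Apply Itô's formula to $\Phi(\zeta_t)$, and add and subtract $\Psi(\xi_t)$ and $g(\xi_t)$. By (12)–(14) and (16), for a.e. $t$,
$$\frac d{dt}E\Phi(\zeta_t)\le\Lambda E\Phi(\zeta_t)+C\rho\,E\big[w(X_t)+w(Y_k)+h^{-1}H_t^2\big].$$
Put $e_k=E\Phi(\varphi(X_{t_k})-\varphi_h(Y_k))$. Using (15), we obtain
$$E\Phi(\zeta_{t_{k+1}})\le e^{\Lambda h}e_k+C\rho s_k.$$

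It remains to account for the projection. We have $|Y_{k+1}-Y_k|\le|\eta|$ and
$$1_{\{|\widehat Y_{k+1}|>R\}}\le\varepsilon\,(\langle Y_k\rangle\langle\eta\rangle)^{p/2}.$$
So (6) and (11) give
$$E|\varphi_h(\widehat Y_{k+1})-\varphi_h(Y_{k+1})|\le C\varepsilon\big(EJ_k+hE\langle Y_k\rangle^p\big)\le C\rho s_k.$$
Since $|\Phi'|\le1$, we conclude that $e_{k+1}\le e^{\Lambda h}e_k+C\rho s_k$. Also $e_0\le|u(x_0)|\le Ch$. Therefore
$$e_k\le Che^{\Lambda t_k}+C\rho\sum_{j<k}e^{\Lambda(t_k-t_{j+1})}s_j\le C\rho.$$
The last step groups the indices into blocks of length $\lceil1/h\rceil$ and uses Lemma 2. If $\gamma<0$ and $\Lambda<0$, the block contributions are bounded by a geometric series, so $C$ does not depend on $T$.

Finally, (11) and (12) give
$$E|X_{t_k}-Y_k|\le e_k+\ell+E|u(Y_k)|\le C\rho.$$
Between grid points, $E|X_t-X_{t_k}|+E|Y_t-Y_k|\le C\varepsilon$. This proves Proposition 1. ∎

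## 4. Proofs of Theorems A and B

We construct $\varphi$ in each case. In place of $\varphi'\ge1$ it suffices to have $\inf\varphi'>0$, since $\varphi$ can be rescaled.

If $\sigma$ has no zeros, put $B(x)=\int_0^x2b/a$ and $\mathfrak m=2e^B/a$. Then $L\varphi=\Psi$ is equivalent to $(e^B\varphi')'=\Psi\mathfrak m$. Wherever we solve $L\varphi=\Psi$, we take the version $f=2(\Psi-b\varphi')/a$. Where we choose $\varphi$ affine, we take $f=0$.

### Theorem A(a)

We solve a Poisson equation with monotone right-hand side, as in the coupling approach to spectral gaps of Chen and Wang [20].

For large positive $x$, (G) gives $B'\le-(p-1)/x$, so $e^B\to0$. Since $r\le p$, it also gives
$$(x^{r-1}e^B)'=x^{r-2}\big(xb+\tfrac{r-1}2a\big)\mathfrak m\le-cx^r\mathfrak m .$$
On the other hand, $-(e^B)'=-b\mathfrak m\le Cx^r\mathfrak m$. Integrating both inequalities yields, for large $x$,
$$ce^{B(x)}\le\int_x^\infty y^r\mathfrak m(y)\,dy\le Cx^{r-1}e^{B(x)}. \tag{17}$$
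The reflected estimates hold near $-\infty$.

Let $G(x)=\int_0^x\langle z\rangle^{r-1}dz$ and $\bar G=\int G\mathfrak m/\int\mathfrak m$. Both integrals are finite by (17). Define
$$\Psi=\bar G-G,\qquad \varphi'(x)=e^{-B(x)}\int_x^\infty(G-\bar G)\mathfrak m=e^{-B(x)}\int_{-\infty}^x\Psi\mathfrak m .$$
Then $L\varphi=\Psi$, and $\varphi'>0$ because $G$ is strictly increasing. By (17) and continuity,
$$c\le\varphi'\le C\langle x\rangle^{r-1}.$$
Hence $\Psi'=-\langle x\rangle^{r-1}\le-c\varphi'$ and $|f|\le C\langle x\rangle^{2r-1}$. Proposition 1 applies with $\Lambda<0$ and $d=2r-1$, since $2r+4d\le10r$. ∎

### Theorem A(b)

The coefficients are locally bounded and $\inf|\sigma|>0$. By the Engelbert–Schmidt theory [21, §5.5], equation (1) has a weak solution up to explosion from each starting point $x$, and it is unique in law. The argument for (4) excludes explosion. We obtain a continuous strong Markov family $X^x$.

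Put $q=3r+1$ and $G(x)=\int_0^x\langle z\rangle^{3r}dz$. For large $\lambda$, define
$$\varphi(x)=\int_0^\infty e^{-\lambda t}EG(X_t^x)\,dt,\qquad \Psi=\lambda\varphi-G .$$
By (4), $|\varphi|+|\Psi|\le C\langle x\rangle^q$. Running two copies independently until they meet, and together afterwards, shows that $\varphi$ is nondecreasing.

On a bounded interval, solve the Sturm–Liouville problem $\lambda v-Lv=G$ with boundary values $\varphi$. The solution has a Lipschitz derivative. Itô's formula and the strong Markov property identify it with $\varphi$. Thus $L\varphi=\Psi$ a.e., and
$$\Psi'=\lambda\varphi'-G'\le\lambda\varphi'.$$

Fix $x$. Put $\delta=\langle x\rangle^{-r}$ and $I=[x-\delta,x+\delta]$. On $I$ we have $|B-B(x)|\le C$. So $v=\varphi'e^{B-B(x)}\ge0$ is comparable to $\varphi'$, and
$$v'=2\Psi e^{B-B(x)}/a,\qquad |v'|\le C\langle x\rangle^q.$$
By the mean value theorem, $\varphi'\le C\langle x\rangle^{q+r}$ somewhere in $I$. The bound on $v'$ gives the same estimate at $x$. Consequently $|f|+|\Psi'|\le C\langle x\rangle^{q+2r}$.

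For the lower bound, suppose that $\varphi'(x)<\kappa$, where $\kappa$ is a small constant independent of $x$. Assume first that $\Psi(x)\le0$, and move to the right from $x$. While $v\le\kappa$, we have $\lambda\varphi'\le\frac12\le G'/2$. Hence
$$\Psi(y)\le-c\langle x\rangle^{3r}(y-x),$$
and $v$ is nonincreasing. These properties therefore persist up to $x+\delta$. Since $a\le C\langle x\rangle^r$ on $I$,
$$0\le v(x+\delta)\le\kappa-c\langle x\rangle^{2r}\delta^2=\kappa-c.$$
This is impossible for small $\kappa$. If $\Psi(x)>0$, argue in the same way to the left. Thus $\inf\varphi'>0$.

Proposition 1 applies with $d=5r+1$, since $2r+4d\le26r$. ∎

### Theorem B

All three constructions have $d=0$.

*Finite horizon.* Interpret $b_1/a$ as zero where $b_1=0$. This function is bounded and compactly supported. Put
$$\varphi'(x)=\exp\Big(-\int_0^x2b_1/a\Big),\qquad f=-2\varphi'b_1/a.$$
Then $c\le\varphi'\le C$ and $\Psi=b_0\varphi'$. The derivative $\Psi'=b_0'\varphi'+b_0f$ satisfies the required bounds.

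*Case (i).* Choose $M$ so large that $b=b_0$ and $b_0'\le-c$ outside $(-M,M)$, and $b(-M)>0>b(M)$. On $\{\pm x\ge M\}$ put $\varphi'=e^{-B(\pm M)}$ and $\Psi=b\varphi'$.

Extend $\Psi$ continuously over $[-M,M]$ as a piecewise linear function with negative slopes and $\int_{-M}^M\Psi\mathfrak m=0$. This is possible because extensions with negative slopes form a convex set, on which the integral takes both signs. On $[-M,M]$ put
$$\varphi'(x)=e^{-B(x)}\Big(1+\int_{-M}^x\Psi\mathfrak m\Big).$$
The integral is nonnegative and vanishes at both ends. Thus $\varphi'$ is Lipschitz, $c\le\varphi'\le C$, and $\Psi'\le-c\varphi'$.

*Case (ii).* If the one-sided limits of $b$ agree at a point of $\Xi$, monotonicity makes $b$ continuous there, and we discard that point. Each remaining $z\in\Xi$ has a jump $j=b(z-)-b(z+)>0$.

Construct $\varphi'$ from left to right, starting with the value $1$. Between the small intervals $[z-\delta,z+\delta]$, keep $\varphi'$ constant, so that $\Psi=b\varphi'$. On such an interval, write $v=\varphi'(z-\delta)$ and solve the linear equation $L\varphi=\Psi$ with
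$$\Psi(x)=v\Big(b(z-\delta)-s\,\frac{x-z+\delta}{2\delta}\Big),\qquad s\in[j/2,2j].$$
The solution depends continuously on $s$, and $\varphi'=v(1+O(\delta))$ uniformly in $s$. Continuity of $\Psi$ at $z+\delta$ is an equation of the form $j-s+O(\delta)=0$. For small $\delta$ it has a solution, by the intermediate value theorem. Again $c\le\varphi'\le C$ and $\Psi'\le-c\varphi'$. ∎

## 5. Proof of Theorem C

We use the coupling-of-noise principle of Müller-Gronbach and Yaroslavtseva [13]. Weierstrass functions were used as drifts in [14]. Here we resample the noise only when the two coupled solutions are close, and then estimate the occupation time of their difference.

Constants in this section depend only on $\beta$. Put $D(y,z)=\sigma(y)-\sigma(y-z)$. This function is jointly $\beta$-Hölder, and $|D(y,z)|\le C|z|^\beta$. For a solution started at $x$, the Burkholder–Davis–Gundy inequality gives
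$$\Big\|\sup_{s\le t}|X_s-x-\sigma(x)W_s|\Big\|_4\le Ct^{(1+\beta)/2}. \tag{18}$$

**Lemma 4 (roughness at all scales).** There is $M$ such that, for all $x$ and $0<|z|\le1$,
$$\int_{|y-x|\le M|z|}D(y,z)^2\,dy\ge c|z|^{1+2\beta}.$$

*Proof.* Choose $j\ge0$ with $1\le2^j|z|<2$. Fix a complex Schwartz function $\vartheta$ such that $\int\vartheta(v)e^{i\zeta v}dv$ equals $1$ at $\zeta=1$ and vanishes outside $(\frac12,2)$. It selects one frequency of $\sigma$, so
$$\Big|\int\vartheta(v)D(x+2^{-j}v,z)\,dv\Big|=\tfrac12\,2^{-j\beta}\,|1-e^{-i2^jz}|\ge c|z|^\beta .$$
Since $|D|\le C|z|^\beta$, the region $|v|>M$ contributes at most half of this lower bound when $M$ is large. Apply Cauchy–Schwarz to the rest and change variables, using $|z|/2<2^{-j}\le|z|$. ∎

**Lemma 5 (common noise).** There is $z_0\in(0,\frac12]$ with the following property. Let $X,\widetilde X$ be driven by the same $W$ and start at $x$ and $x-z$, where $0<|z|\le z_0$. Put $Z=X-\widetilde X$ and $S=\inf\{s:|Z_s-z|=|z|/2\}$. Then
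$$E\int_0^{z^2\wedge S}D(X_s,Z_s)^2\,ds\ge c|z|^{2+2\beta}.$$

*Proof.* By (18), applied to both solutions,
$$\Big\|\sup_{s\le z^2}\big(|X_s-x-\sigma(x)W_s|+|Z_s-z|\big)\Big\|_4\le C|z|^{1+\beta}.$$
So $P(S\le z^2)\le C|z|^{4\beta}$. By Hölder continuity of $D$, uniformly in $x$ and $s\le z^2$,
$$\big\|1_{\{s<S\}}D(X_s,Z_s)-D(x+\sigma(x)W_s,z)\big\|_2=o(|z|^\beta)\qquad(z\to0).$$
For $s\in[z^2/2,z^2]$, the density of $x+\sigma(x)W_s$ is at least $c/|z|$ on $\{|y-x|\le M|z|\}$. Lemma 4 gives $ED(x+\sigma(x)W_s,z)^2\ge c|z|^{2\beta}$. Integrate over these $s$. ∎

**Lemma 6 (one resampled bridge).** There is $c_1\in(0,\frac12]$ such that the following holds for small $h$. Let $W,\widetilde W$ be Brownian motions on $[0,h]$ with $W_h=\widetilde W_h$, conditionally independent given this value. Let them drive $X,\widetilde X$ from points $x,\tilde x$ with $|x-\tilde x|\le c_1\sqrt h$. Then $\Delta=(X_h-x)-(\widetilde X_h-\tilde x)$ satisfies
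$$E\Delta=0,\qquad E\Delta^4\le Ch^{2+2\beta},\qquad E\Delta^2\ge ch^{1+\beta}.$$

*Proof.* The first claim holds because each solution is a martingale. The second follows from (18) and $W_h=\widetilde W_h$.

For the third, put $I=\int_0^h\sigma(x+\sigma(x)W_s)\,dW_s$, and let $\widetilde I$ be the same functional of $\widetilde W$. By (18) and Itô's isometry, applied separately to each solution,
$$\|\Delta-(I-\widetilde I)\|_2\le Ch^{(1+\beta)/2}\big(c_1^\beta+h^{\beta^2/2}\big), \tag{19}$$
where $C$ does not depend on $c_1$. Conditional independence and Brownian scaling give
$$E(I-\widetilde I)^2=2h^{1+\beta}\,\mathcal V(F),$$
where
$$\mathcal V(F)=E\operatorname{Var}\Big(\int_0^1F(W_s)\,dW_s\,\Big|\,W_1\Big),\qquad F(v)=\frac{\sigma(x+\sigma(x)\sqrt h\,v)-\sigma(x)}{h^{\beta/2}}.$$

Each such $F$ satisfies
$$F(0)=0,\qquad |F(v)-F(v')|\le C|v-v'|^\beta,\qquad \max_{|v|\le M+1}|F(v)|\ge c .$$
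The last property follows from Lemma 4 with $z=\sqrt h$, because $\sigma\ge1$. These three conditions define a set that is compact for locally uniform convergence. By Itô's isometry and dominated convergence, $\mathcal V$ is continuous on it.

Suppose that $\mathcal V(F)=0$ for some $F$ in this set. Then $\int_0^1F(W_s)dW_s=G(W_1)$ for some function $G$ with $G(W_1)\in L^2$. Taking conditional expectations gives
$$\int_0^tF(W_s)\,dW_s=P_{1-t}G(W_t).$$
By Itô's formula and continuity, $F=\partial_xP_{1-t}G$ for all $0<t<1$. Thus $F$ is a time-independent solution of the backward heat equation, so it is affine. Since $F(0)=0$ and $\beta<1$, the Hölder bound forces $F=0$. This contradicts the third condition.

Hence $\mathcal V\ge c$ on the compact set. Choosing $c_1$, and then $h$, small in (19) completes the proof. ∎

### The coupling

It suffices to treat large $n$, since a method with $EN\le n$ also meets every larger budget. Put $h=1/(2n)$ and $\delta=c_1\sqrt h$.

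For $0\le k<2n$, call the cell $[t_k,t_{k+1}]$ *free* if its interior contains no observation time. Whether it is free is determined by the seed and $W|_{[0,t_k]}$, because these determine the next observation time. At most $N$ cells are not free, so
$$h\sum_{k<2n}P(\text{cell }k\text{ is free})\ge\tfrac12. \tag{20}$$

We construct $\widetilde W$, the solution $\widetilde X$ it drives from $x_0$, and $Z=X-\widetilde X$ cell by cell.

- If cell $k$ is free and $|Z_{t_k}|\le\delta$, keep the values of $W$ at its endpoints and replace the Brownian bridge between them by a fresh independent one. Call the cell *resampled*.
- On all other cells, and on $[1,2]$, put $\widetilde W=W$. Let $\mathcal C\subset[0,2]$ be the set of these times.

Let $\mathcal G_k$ be generated by the seed and both paths up to $t_k$. The choice for cell $k$ is $\mathcal G_k$-measurable. Under either choice, the increment path of $\widetilde W$ on the cell is conditionally Brownian. Hence $\widetilde W$ is a Brownian motion independent of the seed.

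The two paths agree at all observation times and at time $1$. By induction on the observations, the method returns the same output for both. The triangle inequality gives
$$E|Z_1|\le2E|X_1-\widehat X|. \tag{21}$$
The sequence $(Z_{t_k})$ is a $(\mathcal G_k)$-martingale, so $E|Z_{t_k}|\le E|Z_1|$ for $k\le2n$. After time $1$, $Z$ is a martingale that cannot change sign, by pathwise uniqueness. Thus $E|Z_2|=E|Z_1|$.

### A convex test function

Define $\Theta(0)=\Theta'(0)=0$ and
$$\Theta''(z)=(|z|+\delta)^{-2\beta}1_{\{|z|\le1\}}.$$
Since $\int_0^1(z+\delta)^{-2\beta}dz\le C/\rho_\alpha(h)$,
$$E\Theta(Z_2)\le\frac{C\,E|Z_1|}{\rho_\alpha(h)}. \tag{22}$$
Applying Itô's formula on the cells that are not resampled, and on $[1,2]$, gives $E\Theta(Z_2)=Q_1+Q_2$, where
$$Q_1=E\sum_{k\text{ resampled}}\big(\Theta(Z_{t_{k+1}})-\Theta(Z_{t_k})\big),\qquad Q_2=\tfrac12E\int_{\mathcal C}\Theta''(Z_t)D(X_t,Z_t)^2\,dt.$$

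*Resampled cells.* We have $\Theta''\ge(3\delta)^{-2\beta}$ on $[-2\delta,2\delta]$. By convexity and Lemma 6, the conditional mean increase of $\Theta$ over a resampled cell is at least
$$\tfrac12(3\delta)^{-2\beta}E[\Delta^2;|\Delta|\le\delta]\ge\tfrac12(3\delta)^{-2\beta}\big(E\Delta^2-\delta^{-2}E\Delta^4\big)\ge ch$$
for small $h$. Therefore
$$Q_1\ge ch\sum_{k<2n}P(\text{cell }k\text{ is free},\ |Z_{t_k}|\le\delta). \tag{23}$$

*Common noise.* Suppose that $k<2n$ and that $z=Z_{t_k}$ satisfies $\delta<|z|\le z_0$. Let $I_k$ be the half-open interval that starts at $t_k$ and ends at the earlier of $t_k+z^2$ and the first later time with $|Z_t-z|=|z|/2$. For all other $k$, let $I_k$ be empty.

We claim that $I_k\subset\mathcal C$. Cell $k$ is not resampled, and it contains $I_k$ if $|z|\le\sqrt h$. If $|z|>\sqrt h$, then $|Z|>\delta$ throughout $I_k$, so no cell starting in $I_k$ is resampled. This proves the claim.

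On $I_k$ we have $|z|/2\le|Z_t|\le3|z|/2$, and hence $\Theta''(Z_t)\ge c|z|^{-2\beta}$. Lemma 5, applied conditionally on $\mathcal G_k$, gives
$$E\int_{I_k}Z_t^{-2}\,\Theta''(Z_t)D(X_t,Z_t)^2\,dt\ge c\,P(\delta<|Z_{t_k}|\le z_0).$$
If $t\in I_k$, then $0\le t-t_k\le4Z_t^2$ and $Z_t^2\ge\delta^2/4$. So a time lying in some $I_k$ lies in at most $1+4Z_t^2/h\le CZ_t^2/h$ of them. Summing over $k$ yields
$$Q_2\ge ch\sum_{k<2n}P(\delta<|Z_{t_k}|\le z_0). \tag{24}$$

Combining (20), (22), (23), (24) and Markov's inequality gives
$$\frac{C\,E|Z_1|}{\rho_\alpha(h)}\ge h\sum_{k<2n}P(\text{cell }k\text{ is free},\ |Z_{t_k}|\le z_0)\ge\frac12-\frac{E|Z_1|}{z_0}.$$
Hence $E|Z_1|\ge c\rho_\alpha(h)\ge c\rho_\alpha(1/n)$. With (21), this proves Theorem C. ∎
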